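\documentclass[aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\newcommand{\td}{\operatorname{td}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}

\begin{document}

\title{Fock state permutations in interacting Floquet systems on lattices of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when fermions with nearest neighbour interaction $V$ and sequentially activated hopping evolve by permuting Fock states. Wampler and Klich reduced this question to a tower of Diophantine equations and conjectured that it is solvable for every lattice degree. We point out that the tower has no interacting solution from degree four onward. We then show that the obstruction disappears if the hopping may pause within a step. On every lattice of bounded degree and for every $V\neq0$, any rule that swaps or freezes a pair of sites according to its absolute neighbour imbalance can be realized exactly. For the rule that conserves interaction energy, the duration of a step is independent of the degree and within a factor of eight of optimal. Finally, we determine how many pulses are needed. On a triangle-free lattice, for all but countably many $V$, the minimum equals the maximal degree.
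\end{abstract}

\maketitle

\section{Introduction}

Periodic driving gives access to dynamics with no static counterpart. A prominent example is the model of Rudner, Lindner, Berg and Levin (RLBL) \cite{RLBL}, in which hopping is switched on for one set of bonds after another. At the right timing, bulk particles follow closed loops while edge particles circulate around the sample.

Interactions usually destroy such simple motion and heat the system towards infinite temperature \cite{Heating}. One escape is Hilbert space fragmentation, where constraints split the dynamics into many disconnected sectors \cite{Sala,Review}. Such constraints arise at infinite interaction strength \cite{DeTomasi}, and prethermally at special drive frequencies \cite{Ghosh}.

Wampler and Klich \cite{WK} found an exact route at finite interaction. They showed that sequentially activated hopping permutes Fock states when the interaction and the step length solve certain Diophantine equations, and later studied these points in the presence of disorder \cite{WK2}. For nearest neighbour (NN) interactions, the number of equations grows with the maximal degree $D_{max}$ of the lattice. They solved the case $D_{max}=3$, where every solution freezes all particles. They also reported a numerical solution for $D_{max}=4$ and conjectured that solutions exist for all degrees.

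In this work, we first observe that the conjecture is false, by a theorem of Bremner \cite{Bremner}. We then reach its goal by adding only waiting periods, during which the hopping is off. Permutation dynamics then exists for every degree and every $V\ne0$, and it can be a nontrivial cellular automaton (CA). Our main results are its costs: a duration that does not grow with the degree, and the exact minimal number of pulses.

The problem amounts to steering several two-level systems with one on--off control. Lie-algebraic criteria decide whether such steering is possible \cite{JS,Turinici}, without giving its cost. Frequency selective pulses are standard in magnetic resonance \cite{SLR}, and continuous ensembles can be controlled approximately \cite{LK,Robin}. Minimal switching numbers have been studied for one spin \cite{DAlessandro}, and time-optimal selective pulses for two \cite{VanDamme}. We know of no earlier exact pulse count for arbitrarily many detunings, nor of an exact on--off construction whose duration is independent of their number.

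\section{Conditions for permutation dynamics}

In this section, we set up the model, work through two examples, and then give the general solution. We consider spinless fermions on a lattice of bounded degree, in units where $t_{hop}=\hbar=1$. During one step of the drive,
\begin{equation}
{\cal H}(t)=-g(t)\sum_{(i,j)\in A}(c_i^\dagger c_j+h.c.)+V\sum_{\langle i,j\rangle}n_in_j,\qquad g(t)\in\{0,1\}.
\end{equation}
As in the Lieb lattice model of \cite{WK}, distinct pairs in $A$ are disjoint and not adjacent. The bonds of any lattice of bounded degree can be divided into a bounded number of such sets, which are activated in turn.

A {\it schedule} $g$ consists of $p\ge1$ pulses of lengths $\tau_1,\dots,\tau_p>0$, separated by waits $s_1,\dots,s_{p-1}>0$. Waits at either end only add phases. We write $T$ for the duration and $\Theta=\sum_j\tau_j$ for the hopping time. Ref.~\cite{WK} treats $p=1$.

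Sites outside the active pairs are static, and empty or full pairs only acquire phases. For a pair with one particle, let $\Delta$ be the difference between the numbers of occupied outside neighbours of its two sites, and let $k=|\Delta|$. Up to a constant and a relabelling of the two sites, the pair evolves under
\begin{equation}
H_k(t)=-g(t)\sigma_x+\tfrac12kV\sigma_z .
\end{equation}
The sign of $V$ is immaterial, so we take $V>0$. We write $\Omega_k=\sqrt{1+k^2V^2/4}$.

The imbalance $k$ takes every value from $0$ to some maximum $K$, and we assume $K\geq1$. On a lattice without triangles, $K=D_{max}-1$. In general, common neighbours cancel from $\Delta$. Thus $K=2$ for the honeycomb and kagome lattices, $K=3$ for the square, Lieb and triangular lattices, and $K=5$ for the cubic lattice.

Let $U_k$ be the propagator of $H_k$. In the interaction picture it reads
\begin{equation}
\tilde U_k=e^{ikVT\sigma_z/2}U_k=\begin{pmatrix}a_k&ib_k\\ i\bar b_k&\bar a_k\end{pmatrix},\qquad b_0=\sin\Theta .
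\end{equation}
Every step maps all Fock states to Fock states, up to phases, if and only if
\begin{equation}\label{perm}
a_kb_k=0,\qquad k=0,\dots,K.
\end{equation}
We then call the schedule {\it permutative}. Its {\it rule} is the set $S=\{k:a_k=0\}$. Pairs with $k\in S$ are swapped, and the others are frozen.

\subsection{Example 1: A single pulse and the Diophantine tower}

For one pulse of length $\tau$, we have $|b_k|=|\sin\Omega_k\tau|/\Omega_k$, which is below $1$ when $k\ge1$. Hence \eqref{perm} requires $\tau=\pi m_0/2$ and $\Omega_k\tau=\pi m_k$ for $k\geq1$, with positive integers $m_k$. This gives the tower of \cite{WK},
\begin{equation}\label{tower}
(2m_k)^2=m_0^2+(4m_1^2-m_0^2)k^2,\qquad k=1,\dots,K .
\end{equation}

{\it Theorem 1. If $K\ge3$ and $V\ne0$, no single pulse is permutative.}

{\it Proof.} We use the following result of Bremner \cite{Bremner} (see also \cite[Theorem 1]{GX}). If $a\neq0$ and $c$ are integers, and $ax^2+c$ is a square at each of $x=-3,\dots,3$, then $ax^2+c$ is the square of a polynomial. The right side of \eqref{tower} takes such values, and its leading coefficient is $m_0^2V^2/4\ne0$. Its constant term is nonzero, so it is not the square of a polynomial. $\square$

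In particular, the numerical solution in the arXiv version of \cite{WK} is only approximate. It takes $w_1=3$ in $m_3^2=81w_1^4+2304w_2^4-1184w_1^2w_2^2$, where the right side equals $(48w_2^2-111)^2-5760$. The reported $m_3=4305592257$ is $48w_2^2-111$ at $w_2=9471$, so its square is too large by $5760$.

For $K=2$, Eq.~\eqref{tower} forces $m_0$ to be even, as noted in \cite{WK}. A permutative single pulse therefore moves no particles once $K\ge2$.

\subsection{Example 2: Eight pulses on the Lieb lattice}

A recursion of the kind familiar from composite pulses \cite{Levitt} shows why waiting helps. Run any schedule, wait for a time $s$, and run it again. The off-diagonal element of the new propagator is
\begin{equation}
2\,(U_k)_{12}\,{\rm Re}\big[(U_k)_{11}e^{-ikVs/2}\big].
\end{equation}
Every frozen $k$ stays frozen. We can freeze one more $k\geq1$ by choosing $kVs/2=\arg(U_k)_{11}+\pi/2$ modulo $\pi$. Start from one pulse of length $\pi/2^{K+1}$ and repeat this for $k=1,\dots,K$. The result has $\Theta=\pi/2$ and realizes $S=\{0\}$, for any $V\ne0$. On the Lieb or square lattice it uses eight pulses of length $\pi/16$.

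This construction costs $2^K$ pulses. We now remove the exponential.

\subsection{Solution for any lattice, rule and interaction strength}

{\it Theorem 2. Let $V>0$ and $K\ge1$.}

{\it (a) Every rule $S\subset\{0,\dots,K\}$ is realized by a schedule with
\begin{equation}
T\le C(1+|S|)(1+1/V),\qquad p\le CK(1+|S|)(1+V),
\end{equation}
where $C$ is an absolute constant.}

{\it (b) Any schedule with rule $S=\{0\}$ has $T\ge T_*=\max(\pi/2,\pi/V)$. This rule is realized with $T\le8T_*$ and $p\le50(2K+1)$. For $V\ge100$, the same schedule has $T\le\pi/2+5\pi/V$.}

We build these schedules from {\it blocks} of duration $P=2\pi/V$. Since $e^{ikVP}=1$, the matrices $\tilde U_k$ of consecutive blocks multiply. The following is shown in Appendix \ref{appA}.

{\it Lemma 1. Let $0<\theta\le\min(\pi/8,\pi/V)$, and let $\zeta_1,\dots,\zeta_K\in\mathbb C$ satisfy $\sum_k|\zeta_k|\le\theta/20$. There is a block with hopping time $\theta$ and at most $2K+1$ pulses such that $b_k=\zeta_ka_k$ for $k=1,\dots,K$.}

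Such a block performs a prescribed rotation followed by a diagonal phase:
\begin{equation}\label{block}
\tilde U_k=\begin{pmatrix}a_k&0\\0&\bar a_k\end{pmatrix}\begin{pmatrix}1&i\zeta_k\\ i\bar\zeta_k&1\end{pmatrix}.
\end{equation}

{\it Proof of (a).} Let $\Theta$ be the least positive multiple of $\pi/2$ that is at least $40|S\setminus\{0\}|$ and is an odd multiple exactly when $0\in S$. Use $n=\lceil\Theta\max(8,V)/\pi\rceil\ge4$ blocks, each with $\theta=\Theta/n$. This treats $k=0$ correctly.

For $k\notin S$, set $\zeta_k=0$ in every block. For nonzero $k\in S$, suppose that the preceding blocks have produced $e^{i\beta\sigma_z}e^{i\varphi\sigma_x}$, and choose $\zeta_k=e^{2i\beta}\tan(\pi/2n)$. By \eqref{block}, the product keeps this form and $\varphi$ increases by $\pi/2n$. After $n$ blocks the pair is swapped. Lemma 1 applies because $\tan(\pi/2n)\le2/n$. Finally, $T=nP$, $p\le(2K+1)n$ and $\Theta\le40|S|+\pi$. $\square$

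{\it Proof of (b).} Swapping at $k=0$ requires $\Theta\ge\pi/2$. Moreover, the Bloch vectors for $k=0$ and $k=1$ start at the same pole and end at opposite poles. Their angular velocities differ by $V\hat z$, so $VT\ge\pi$.

For $V<100$, the construction in (a) has $\Theta=\pi/2$ and $n\le50$. It gives $T=8\pi/V$ if $V\le8$, and $T\le\pi+2\pi/V$ otherwise.

For $V\ge100$, begin with one pulse whose length $\tau$ is a multiple of $P$, chosen so that $P/2\le\pi/2-\tau<3P/2$. Since $kV\tau/2\in\pi\mathbb Z$, this pulse has
\begin{equation}
|b_k|\le\frac{(\Omega_k-kV/2)\tau}{\Omega_k}\le\frac{\pi}{k^2V^2},\qquad |a_k|\ge0.99\qquad(k\ge1).
\end{equation}
Follow it by three blocks with $\theta=(\pi/2-\tau)/3\in[\pi/3V,\pi/V)$. In the first take $\zeta_k=-b_k/\bar a_k$, which makes the product diagonal by \eqref{block}. This is allowed because $\sum_k|\zeta_k|\le5.22/V^2\le\pi/(60V)$. In the other two take $\zeta_k=0$. The duration is $\tau+3P\le\pi/2+5\pi/V$. $\square$

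\subsection{The minimal number of pulses}

{\it Theorem 3. Let $K\ge1$. For all but countably many $V$, no schedule with $p\le K$ is permutative, whereas $p=K+1$ pulses realize the rule $S=\{0\}$.}

A schedule has $2p-1$ durations, and \eqref{perm} imposes $2K+1$ real conditions, which suggests $p\ge K+1$. This count is not a proof. Symmetric schedules, such as those of Example 2, satisfy some conditions automatically, and special relations among the lengths could create further dependencies. In Appendix \ref{appB} we prove that these cannot lower the count. Here we construct the schedule with $p=K+1$.

First take short pulses of lengths $\epsilon\ell_j$ starting at times $t_j$. The quantities $b_k/\epsilon$ are analytic near $\epsilon=0$, where they equal $\sum_j\ell_je^{ikVt_j}$. For $1\le k\le K$ these sums vanish at $\ell_j=1$, $t_j=(j-1)P/p$.

At this point the map $(\ell,t)\mapsto(\sum_j\ell_j,b_1/\epsilon,\dots,b_K/\epsilon)\in\mathbb R\times\mathbb C^K$ has a surjective differential. Indeed, a real linear functional of its value has the form $\sum_j\ell_jq(t_j)$, where $q$ is a trigonometric polynomial of degree at most $K$. If the differential of this functional vanishes, $q$ has $K+1$ double zeros and is zero.

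The implicit function theorem now gives, for small $\epsilon>0$, a schedule with $b_1=\dots=b_K=0$ and some hopping time $\Theta_0$. Near this schedule,
\begin{equation}\label{local}
(\tau,s)\mapsto\big(\Theta,(U_1)_{12},\dots,(U_K)_{12}\big)
\end{equation}
is a local diffeomorphism.

Each function $\Omega_k(V)$ has its own branch points $V=\pm2i/k$. Hence $1,\Omega_1,\dots,\Omega_K$ are linearly independent functions, and their values are rationally independent for all but countably many $V$. For such $V$, lengthen the first pulse by $\tau_*=\pi/2-\Theta_0+2\pi N$. By Kronecker's theorem, a positive integer $N$ can bring all $\Omega_k\tau_*$, $k\ge1$, arbitrarily close to $2\pi\mathbb Z$.

The lengthening then shifts $\Theta$ by $\tau_*$, and changes the other components of \eqref{local} arbitrarily little in $C^1$. By the inverse function theorem, a small adjustment of the durations gives $\Theta=\pi/2+2\pi N$ and $b_1=\dots=b_K=0$ exactly.

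\section{Fragmentation at arbitrary interaction strength}

For a permutative schedule, the Hilbert space is the direct sum of the spans of the CA orbits. With $S=\{0,\dots,K\}$, the occupations follow the non-interacting permutation. Splitting each RLBL step into sets of non-adjacent pairs therefore reproduces its bulk loops and chiral edge motion at any $V$ and any filling.

The dynamics need not be classical. Blocks with all $\zeta_k=0$ give any $\Theta>0$ while freezing every $k\ge1$. A particle then hops only if it keeps its number of occupied neighbours, so $\sum_{\langle i,j\rangle}n_in_j$ is conserved by every step. This is the constraint of the $V=\infty$ model \cite{DeTomasi}. Here it holds after arbitrarily many periods, in any dimension and at any $V\neq0$.

As an illustration, divide a square lattice of $N$ sites into $4\times4$ cells. In each cell, either fill the lower left $2\times2$ plaquette or leave the cell empty. Every singly occupied bond has $k=2$, so these $2^{N/16}$ states are frozen for every $\Theta$. An isolated particle, by contrast, hops with probability $\sin^2\Theta$ whenever one of its bonds is activated.

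\section{Summary and discussion}

With one pulse per step, exact permutation dynamics under NN interactions is confined to special values of $V$ and to $K\le2$. With pauses, it exists for every $V\neq0$, every $K$ and every rule. For all but countably many $V$, the least number of pulses is three on the honeycomb lattice, four on the square and Lieb lattices, and six on the cubic lattice.

The tuning has moved from $V$ to the switching times. We have not identified the exceptional set in Theorem 3, and we have no bound on the duration of the schedule with $K+1$ pulses. Whether one schedule can be both minimal and fast is open. As in \cite{WK}, we demand a permutation after each step, so the lower bounds do not address cancellations between different steps of a period.

\appendix

\section{Exact solution for a single block}\label{appA}

We regard functions on $[0,P]$ as periodic and write $\hat f(k)=\int_0^Pf(t)e^{ikVt}dt$. Convolution $*$ is taken over one period.

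\subsection{On--off functions with prescribed Fourier coefficients}

We need a classical fact from the Markov moment problem \cite{KN}, whose proof we recall. {\it Let $f$ be a real trigonometric polynomial of degree less than $N$, with $0<f<1$. There is an indicator function $g_f$ of at most $N$ arcs with $\hat g_f(k)=\hat f(k)$ for $|k|<N$, and $f\mapsto g_f$ is continuous into $L^1$.}

Maximize $\int g\cos(NVt)\,dt$ over measurable $0\le g\le1$ with these Fourier coefficients. A maximizer exists by weak-$*$ compactness. The maximum is a concave function of the prescribed coefficients, which lie in the interior of their allowed set because $0<f<1$.

Lagrange multipliers therefore exist. That is, for some trigonometric polynomial $q$ of degree less than $N$, every maximizer also maximizes $\int g\,(\cos NVt+q)$ over all $0\le g\le1$. So the maximizer is unique, and is the indicator of $\{\cos NVt+q>0\}$. This set has at most $N$ arcs.

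A concave function is continuous at interior points. Hence, if $f_n\to f$, every weak-$*$ limit of $g_{f_n}$ is a maximizer and equals $g_f$. Weak-$*$ convergence of indicators to an indicator implies convergence in $L^1$.

\subsection{Proof of Lemma 1}

For a block with hopping time $\theta$, the Dyson series is
\begin{equation}
b_k=\sum_{m\ge0}(-1)^m\int_{t_1>\dots>t_{2m+1}}g(t_1)\cdots g(t_{2m+1})\,e^{ikV(t_1-t_2+\dots+t_{2m+1})}\,d^{2m+1}t .
\end{equation}
Collecting the terms with $m\ge1$ by the value of the alternating sum modulo $P$ gives
\begin{equation}\label{dyson}
b_k=\hat g(k)+\hat r(k),
\end{equation}
with a real function $r$ that does not depend on $k$. Dropping only the constraint $t_1>t_2$ shows that $|r|\le g*\chi$, where $\chi$ is a positive measure of mass $\sum_{m\ge1}\theta^{2m}/(2m)!=\cosh\theta-1$. Also, $\hat r(0)=\sin\theta-\theta$.

Set $\gamma=\theta/P\le1/2$. Let $\cal C$ be the compact convex set of real trigonometric polynomials $f$ of degree less than $2K$, with mean $\gamma$ and $\|f-\gamma\|_\infty\le\gamma/2$. For $f\in\cal C$, take $g=g_f$ with $N=2K$. On the interval $[0,P]$ this has at most $2K+1$ pulses.

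Let $F_n\ge0$ be the Fej\'er kernel, with $\hat F_n(k)=\max(0,1-|k|/n)$. For $n\le2K$ we have $F_n*g=F_n*f\le3\gamma/2$, and so
\begin{equation}\label{fejer}
|F_n*r|\le F_n*g*\chi\le\tfrac32\gamma(\cosh\theta-1).
\end{equation}
This bound does not depend on $K$. Using the $a_k$ and $r$ of the schedule $g_f$, define
\begin{equation}
\Phi(f)=\gamma+\frac2P\,{\rm Re}\sum_{k=1}^K\zeta_ka_ke^{-ikVt}-(2F_{2K}-F_K)*r+\frac{\hat r(0)}P .
\end{equation}
This polynomial has degree less than $2K$ and mean $\gamma$. It is continuous in $f$, because $a_k$ and $\hat r(k)$ are continuous in $g\in L^1$. By \eqref{fejer} and $\theta\le\pi/8$,
\begin{equation}
\|\Phi(f)-\gamma\|_\infty\le\gamma\Big[\frac1{10}+\frac92(\cosh\theta-1)+\frac{\theta^2}6\Big]<0.48\,\gamma .
\end{equation}
Thus $\Phi$ maps $\cal C$ into itself, and has a fixed point by Brouwer's theorem. The kernel $2F_{2K}-F_K$ has Fourier coefficients $1$ for $|k|\le K$. At the fixed point, therefore, $\hat g(k)=\zeta_ka_k-\hat r(k)$ for $1\le k\le K$. By \eqref{dyson}, $b_k=\zeta_ka_k$. $\square$

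\section{Lower bound on the number of pulses}\label{appB}

We use Ax's theorem \cite{Ax}: {\it if $N\ge1$ analytic functions $f_i$ of one variable are linearly independent over $\Q$ modulo constants, then $\mathbb C(f_1,\dots,f_N,e^{f_1},\dots,e^{f_N})$ has transcendence degree at least $N+1$ over $\mathbb C$.}

\subsection{Reduction to an analytic family}

Fix $p$, and suppose that permutative schedules with $p$ pulses exist for uncountably many $V>0$. We must show that $p\ge K+1$.

Equations \eqref{perm} define a real analytic set in the variables $(V,\tau,s)\in(0,\infty)^{2p}$. Such a set is a countable union of connected analytic manifolds \cite{BM}, and $V$ must be non-constant on one of them. We obtain analytic solutions $\tau_j(V),s_j(V)>0$ on an interval, which we shrink when necessary. Along this family $\Theta$ is a positive constant, and for each $k$ either $a_k$ or $b_k$ vanishes identically.

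From now on all quantities are functions of $V$. Let $\F=\mathbb C(V,\Omega_1,\dots,\Omega_K)$. We write $\td(u)$ for the transcendence degree of $\F(u)$ over $\F$, and $\td(u|v)=\td(u,v)-\td(v)$. Let $W$ be the $\Q$-span of the functions $\tau_j$, and let $d=\dim W\le p$. The rational linear relations among the $\tau_j$ cut out a $d$-dimensional subspace $E\subset\Q^p$. We use the same letter after extending scalars.

Fix $k\ge1$. On the Bloch sphere, $U_k$ acts as
\begin{equation}\label{R}
R=R_{\hat n}(\phi_p)R_{\hat z}(\psi_{p-1})\cdots R_{\hat z}(\psi_1)R_{\hat n}(\phi_1),\qquad R\hat z=\pm\hat z .
\end{equation}
Here $\phi_j=2\Omega_k\tau_j$ and $\psi_j=kVs_j$. The axis is $\hat n=(-1,0,kV/2)/\Omega_k=(\sin\alpha,0,\cos\alpha)$, with $\sin\alpha\cos\alpha\ne0$. Put $X_j=e^{i\phi_j}$, $Y_j=e^{i\psi_j}$, and
\begin{equation}
\eta=\td(Y),\qquad\kappa=d-\td(X|Y),\qquad\lambda=\td(X,Y)=\eta+d-\kappa .
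\end{equation}
Note that $\eta\le p-1$ does not depend on $k$.

Let $\Lambda$ be the algebraic variety over $\F$ with generic point $(X,Y)$. Let $\cal T$ be its tangent space there, in the coordinates $(\phi,\psi)$, so that $\dim{\cal T}=\lambda$. Define ${\cal T}_Y$ in the same way from $Y$ alone. It has dimension $\eta$ and is defined over $\F(Y)$. Then $\cal T$ has codimension $\kappa$ in $E\oplus{\cal T}_Y$. These spaces have real bases, since complex conjugation preserves $\F$ and inverts $X$ and $Y$.

For a vector $\ve\perp\hat z$, let $\ve_j^-$ and $\ve_j^+$ be its images just before and just after pulse $j$. Set $\mu_j=\hat n\cdot\ve_j^\pm$ and $h_j=\hat z\cdot\ve_j^+=\hat z\cdot\ve_{j+1}^-$. Both $\ve_1^-$ and $\ve_p^+$ are perpendicular to $\hat z$. A variation $(u,v)$ of $(\phi,\psi)$ multiplies $R$ on the right by an infinitesimal rotation with vector $\omega(u,v)$, and
\begin{equation}\label{omega}
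\ve\cdot\omega(u,v)=\sum_{j=1}^p\mu_ju_j+\sum_{j=1}^{p-1}h_jv_j .
\end{equation}
On $\cal T$ we have $\omega\parallel\hat z$, by \eqref{R}. Hence $(\mu,h)\in{\cal T}^\perp$.

\subsection{Three facts about a single imbalance}

{\it Lemma 2. $\kappa\ge1$.}

{\it Proof.} Expand each pulse in the eigenvectors $|\pm\rangle$ of $\hat n\cdot\sigma$. The vanishing matrix element of $U_k$ becomes a sum of terms $\exp(-i\Omega_k\sum_j\pm\tau_j)$, with coefficients algebraic over $\F(Y)$. If $\kappa=0$, exponentials with distinct exponents are linearly independent over these coefficients.

Since all $\tau_j>0$, the exponent with only plus signs occurs once. Its coefficient is a product of two components of $|+\rangle$ and the factors $\cos(\psi_j/2)-i\cos\alpha\sin(\psi_j/2)$. None of these vanishes, a contradiction. $\square$

The next lemma shows that if some $k$ imposes only one condition, then at most $p$ of the $2p-1$ parameters remain.

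{\it Lemma 3. Let $E$ be any $d$-dimensional rational subspace, and let $\phi\in E$ and $\psi$ be any real analytic angles satisfying \eqref{R}. If $\kappa\le1$, then $\lambda\le p-1$. In particular, $\kappa=1$ implies $d+\eta\le p$.}

{\it Proof.} We use induction on $p$. Since $\kappa\le1$, the space $\omega(E\oplus{\cal T}_Y)$ has dimension at most one modulo $\hat z$. Choose a real unit vector $\ve$ perpendicular to this space and to $\hat z$. By \eqref{omega},
\begin{equation}
\mu\in E^\perp,\qquad h\in{\cal T}_Y^\perp .
\end{equation}
The second inclusion gives $\td(h|Y)\le p-1-\eta$. So the field $G=\F(Y,h)$ has transcendence degree at most $p-1$ over $\F$.

A unit vector is algebraic over its $\hat n$ and $\hat z$ components. Following the sequence, we see that all $\ve_j^\pm$ are algebraic over $G(\mu_1)$. Let $J=\{j:\ve_j^-=\pm\hat n\}$. It contains neither $1$ nor $p$, because $\hat n\cdot\hat z\ne0$. There are three cases.

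(i) {\it $\mu_1$ is transcendental over $G$.} Send $\mu_1\to\infty$ with $G$ fixed. More precisely, extend this place of $G(\mu_1)$ to a field containing all $\ve_j^\pm$. If $\mu_j\to\infty$, the conditions $|\ve_j^+|=1$ and $\hat z\cdot\ve_j^+=h_j$ give $\ve_j^+/\mu_j\to(1,\pm i,0)/\sin\alpha$. This is an eigenvector of $R_{\hat z}(\psi_j)$, so $\mu_{j+1}/\mu_j\to Y_j^{\mp1}$. Taking the limit of $\mu/\mu_1$, we find, for some choice of signs,
\begin{equation}
(1,\,Y_1^{\pm1},\,Y_1^{\pm1}Y_2^{\pm1},\dots)\in E^\perp .
\end{equation}
This vector determines $Y$, and lies in a rational affine space of dimension $p-d-1$. Thus $\eta\le p-d-1$, and $\lambda\le\eta+d\le p-1$.

(ii) {\it $\mu_1$ is algebraic over $G$, and no nonzero vector of $E$ is supported in $J$.} For $j\notin J$, the vectors $\ve_j^\pm$ determine $X_j$, which is therefore algebraic over $G$. The angles $\phi_j$ with $j\in J$ are rational linear combinations of the others. So all of $X$ is algebraic over $G$, and $\lambda\le p-1$.

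(iii) {\it Some nonzero rational $w\in E$ is supported in $J$.} This cannot happen for $p\le2$, which starts the induction. Normalize $w_j=1$ for some $j$, and replace $\phi$ by $\phi'=\phi-\phi_jw$. The trajectory of $\ve$ is unchanged. The product $R$ is multiplied on the right by a rotation about $\ve$ through the angle $-\phi_j\sum_l\mu_lw_l=0$, so it too is unchanged.

Now $\phi_j'=0$. Delete pulse $j$ and merge the waits $\psi_{j-1}$ and $\psi_j$. The new sequence has $p-1$ pulses and a subspace $E\cap\{u_j=0\}$ of dimension $d-1$. Call its exponentials $(X',Y')$. Since $X$ is algebraic over $\F(X',X_j)$, we have $\td(X'|Y')\ge\td(X|Y)-1\geq d-2$. The induction hypothesis gives $\td(X',Y')\le p-2$.

Let $\mathbf v$ be the image of $\hat z$ just after pulse $j-1$ of the new sequence. Its entries lie in $\F(X',Y')$. It is perpendicular to $\ve_{j-1}^+$, and therefore $\hat n\cdot R_{\hat z}(\psi_{j-1})\mathbf v=0$. The rotations of $\hat n$ about $\hat z$ span three dimensions, so this is a nontrivial equation for $Y_{j-1}$. Hence $(X,Y)$ is algebraic over $\F(X',Y',X_j)$, and $\lambda\le p-1$. $\square$

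{\it Lemma 4. Suppose that $\kappa\ge2$, and that $\Lambda$ is invariant under translations of $\phi$ by a $q$-dimensional subspace $Q$. Then $\lambda\le2p-3-q$.}

{\it Proof.} Call a wait special if $\sin\psi_j\equiv0$, and let $m$ be the number of special waits. If all waits are special, then $\eta=0$ and $q\le\lambda\le p-2$, which suffices. Assume that some wait is not special.

Fix a unit vector $\ve\perp\hat z$ such that no $\ve_j^\pm$ is parallel to $\hat n$, and such that $\ve_1^-$ and $\ve_p^+$ have nonzero $\hat y$ components. This excludes only finitely many directions.

By invariance, the covectors $(\mu,h)$ at all translated points annihilate the same space $\cal T$. Differentiating them with respect to $\ve$ and to the translation $u\in Q$ gives a linear map $\hat z^\perp\oplus Q\to{\cal T}^\perp$. Its value is $(\hat n\cdot\vf_j^\pm,\hat z\cdot\vf_j^+)$, where the variation $\vf$ of the trajectory obeys
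\begin{equation}\label{f}
\vf_j^+=R_{\hat n}(\phi_j)\vf_j^-+u_j\,\hat n\times\ve_j^+,\qquad\vf_{j+1}^-=R_{\hat z}(\psi_j)\vf_j^+ .
\end{equation}
Here $\vf_1^-$ and $\vf_p^+$ are perpendicular to $\hat z$, and $\ve\cdot\vf$ is constant along the sequence. The $m$ covectors $d\psi_j$ of the special waits also lie in ${\cal T}^\perp$. Consider the kernel of our map modulo their span.

In this kernel $\vf\perp\hat n$ at both ends of each pulse, and $\vf\perp\hat z$ during each non-special wait. At both ends of such a wait we have $\vf\parallel\hat y$, which forces $\vf=0$ there because $\sin\psi_j\ne0$. Hence $\ve\cdot\vf=0$ throughout. The vectors $\vf_1^-$ and $\vf_p^+$ are parallel to $\hat y$, so they vanish by our choice of $\ve$.

At a special wait, $\vf_j^+$ is a multiple of $\hat n\times\ve_j^+$. These $m$ multiples determine $\vf$, and $\vf$ determines $u$ by \eqref{f}. The kernel thus has dimension at most $m$. It follows that $\dim{\cal T}^\perp\ge m+(q+2-m)$, that is, $\lambda\le2p-3-q$. $\square$

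\subsection{Counting the conditions}

We restore the label $k$, writing $X^{(k)}$, $\Lambda_k$ and $\kappa_k$. We treat $k=1,\dots,K$ in an order that begins with an index of largest $\kappa_k$, denoted $\kappa_{max}$. The notation $l\prec k$ means that $l$ is treated before $k$. Define
\begin{equation}
W_k=\Big\{w\in W:\ \Omega_kw\in\mathbb C+\sum_{l\prec k}\Omega_lW\Big\},\qquad\nu_k=\dim W_k .
\end{equation}
Let $\F_k$ be the field generated over $\F$ by all $\tau_j$, all $e^{iVs_j}$, and the $X^{(l)}$ with $l\prec k$. For $w\in W_k$, the function $e^{2i\Omega_kw}$ is algebraic over $\F_k$. So $X^{(k)}$ has transcendence degree $d-\nu_k-\delta_k$ over $\F_k$, where
\begin{equation}\label{kap}
\delta_k\ge0,\qquad\nu_k+\delta_k\ge\kappa_k .
\end{equation}
If $\delta_k=0$, the exponentials belonging to a basis of a complement of $W_k$ are algebraically independent over $\F_k$. They can be rescaled freely without violating any relation. In that case $\Lambda_k$ is invariant under a $(d-\nu_k)$-dimensional space of translations of $\phi$.

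The spaces $W_k$ also constrain the pulse lengths. Let ${\cal A}=(W\otimes_\Q\F)\oplus\F$ be the $(d+1)$-dimensional space of formal affine expressions in the lengths, and write $[w]$ for $w\otimes1$. We build a subspace ${\cal S}\subset\cal A$ of expressions that evaluate to zero. Start with $[\Theta]-\Theta$, in which the second term is a constant. At step $k$, for each $w$ in a basis of $W_k$, add the corresponding relation
\begin{equation}
L_w=\Omega_k[w]-\sum_{l\prec k}\Omega_l[w_l]-c .
\end{equation}
Let $r_k$ be the increase of $\dim\cal S$ at this step, and let $\rho_k$ be its dimension afterwards. The final dimension is $\rho=1+\sum_kr_k$. Since $1\notin\cal S$, we have $\rho\le d$ and $\td(\tau)\le d-\rho$.

The space $\sum_k\Omega_kW$ has dimension $\sum_k(d-\nu_k)$ over $\Q$ modulo constants. As $\F$ has transcendence degree one over $\mathbb C$, Ax's theorem gives
\begin{equation}
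\sum_k(d-\nu_k)\le\td\big(\tau,X^{(1)},\dots,X^{(K)}\big)\le d-\rho+\eta+\sum_k(d-\nu_k-\delta_k).
\end{equation}
Equivalently,
\begin{equation}\label{count}
1+\sum_{k=1}^K(r_k+\delta_k)\le d+\eta .
\end{equation}

We need three properties of $r_k$. Because the branch points are distinct, $\F$ has an automorphism over $\mathbb C(V)$ that reverses $\Omega_k$ and fixes every other $\Omega_l$. Let it act on the coefficients in $\cal A$, and denote it by a prime. It preserves the part of $\cal S$ built before step $k$, and $L_w-L_w'=2\Omega_k[w]$.

(a) {\it If $\nu_k\ge1$, then $r_k\ge1$.} Otherwise $L_w$ and $L_w'$ both lie in the earlier space. Then so does $[w]$, although it does not evaluate to zero.

(b) {\it At the first step, $r_k=\nu_k$.} The relations there read $\Omega_k[w]-c$, and $\Theta\notin W_k$ because $\Omega_k\Theta$ is not constant. Their linear parts and $[\Theta]$ are therefore independent.

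(c) {\it If $r_k=1$, then $\nu_k\le\rho_k$.} Modulo the earlier space, the $L_w$ span one line, and so do the $L_w'$. After step $k$, the expressions $[w]$ with $w\in W_k$ thus span at most one dimension of ${\cal A}/{\cal S}$. This quotient has dimension $d+1-\rho_k$. It is spanned by $[W]$, since $[\Theta]\equiv\Theta\ne0$. Hence $d+1-\rho_k\le1+(d-\nu_k)$.

By Lemma 2, \eqref{kap} and (a), each term of the sum in \eqref{count} is at least $1$. If some $\kappa_k=1$, Lemma 3 gives $K+1\le d+\eta\le p$, as required.

Suppose instead that all $\kappa_k\ge2$. By (b) and \eqref{kap}, the first step contributes at least $\kappa_{max}$ to the sum. Let $B$ be the number of steps that contribute exactly $1$. Then
\begin{equation}\label{low}
d+\eta\ge2K-1+\kappa_{max}-B .
\end{equation}
By \eqref{kap} and (a), each of these $B$ steps has $r_k=1$ and $\delta_k=0$. If $B\ge1$, let $k$ be the first of them. Then $\rho_k+B-1\le\rho\le d$, so (c) gives $d-\nu_k\ge B-1$. Applying Lemma 4 to $\Lambda_k$ with $q=d-\nu_k$ yields $\eta+d-\kappa_k\le2p-2-B$. Therefore
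\begin{equation}\label{up}
d+\eta\le2p-2+\kappa_{max}-B .
\end{equation}
This also holds when $B=0$, because $d+\eta\le2p-1$. Comparing \eqref{low} and \eqref{up} gives $2p\ge2K+1$, and hence $p\ge K+1$. $\square$

\begin{thebibliography}{99}
\bibitem{RLBL} M. S. Rudner, N. H. Lindner, E. Berg and M. Levin, Phys. Rev. X {\bf 3}, 031005 (2013).
\bibitem{Heating} L. D'Alessio and M. Rigol, Phys. Rev. X {\bf 4}, 041048 (2014).
\bibitem{Sala} P. Sala, T. Rakovszky, R. Verresen, M. Knap and F. Pollmann, Phys. Rev. X {\bf 10}, 011047 (2020).
\bibitem{Review} S. Moudgalya, B. A. Bernevig and N. Regnault, Rep. Prog. Phys. {\bf 85}, 086501 (2022).
\bibitem{DeTomasi} G. De Tomasi, D. Hetterich, P. Sala and F. Pollmann, Phys. Rev. B {\bf 100}, 214313 (2019).
\bibitem{Ghosh} S. Ghosh, I. Paul and K. Sengupta, {\it Prethermal fragmentation in a periodically driven fermionic chain}, arXiv:2212.03892.
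\bibitem{WK} M. Wampler and I. Klich, {\it Arrested development and fragmentation in strongly-interacting Floquet systems}, arXiv:2209.09180; SciPost Phys. {\bf 14}, 145 (2023).
\bibitem{WK2} M. Wampler and I. Klich, {\it Fragmentation and novel prethermal dynamical phases in disordered, strongly-interacting Floquet systems}, arXiv:2212.09678.
\bibitem{Bremner} A. Bremner, {\it On square values of quadratics}, Acta Arith. {\bf 108}, 95 (2003).
\bibitem{JS} V. Jurdjevic and H. J. Sussmann, J. Differential Equations {\bf 12}, 313 (1972).
\bibitem{Turinici} G. Turinici, V. Ramakrishna, B. Li and H. Rabitz, J. Phys. A {\bf 37}, 273 (2004).
\bibitem{SLR} J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging {\bf 10}, 53 (1991).
\bibitem{LK} J.-S. Li and N. Khaneja, Phys. Rev. A {\bf 73}, 030302 (2006).
\bibitem{Robin} R. Robin, N. Augier, U. Boscain and M. Sigalotti, {\it Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations}, arXiv:2003.05831.
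\bibitem{DAlessandro} D. D'Alessandro, {\it Control of one and two homonuclear spins}, arXiv:quant-ph/0106127.
\bibitem{VanDamme} L. Van Damme, Q. Ansel, S. J. Glaser and D. Sugny, {\it Time-optimal selective pulses of two uncoupled spin 1/2 particles}, arXiv:1810.07134.
\bibitem{GX} E. Gonz\'alez-Jim\'enez and X. Xarles, {\it On symmetric square values of quadratic polynomials}, arXiv:1001.4710.
\bibitem{Levitt} M. H. Levitt, {\it Composite pulses}, Prog. NMR Spectrosc. {\bf 18}, 61 (1986).
\bibitem{KN} M. G. Krein and A. A. Nudelman, {\it The Markov Moment Problem and Extremal Problems} (AMS, 1977).
\bibitem{Ax} J. Ax, {\it On Schanuel's conjectures}, Ann. of Math. {\bf 93}, 252 (1971).
\bibitem{BM} E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES {\bf 67}, 5 (1988).
\end{thebibliography}

\end{document}
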